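\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.4cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Canonical formulation of curvature squared and Lovelock action in higher dimensions: unitarity and the de Sitter limit of every state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An action with arbitrary curvature squared terms and Lovelock terms of any order is put in canonical form in the $D$-dimensional Robertson-Walker minisuperspace, for $k=0,\pm1$. Its quantum version describes a damped particle in a potential whose extrema are the de Sitter vacua. The evolution is proved to be unitary, under a sign condition that concerns only cubic and higher terms. When the potential is confining and the vacua are non-degenerate, the WKB approximation is proved to be asymptotically exact and complete. Every normalizable state converges in norm to a sum of wave packets, one on each stable vacuum, and the map from the state to the packet profiles is unitary. For the $R+R^2$ action with positive couplings and positive cosmological constant, every state peaks on one and the same de Sitter solution, in each dimension $D\ge4$.
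\end{abstract}

\section{Introduction}

Einstein's theory is not perturbatively renormalizable, and its cosmological solutions are generically singular. Terms of higher order in the curvature are therefore expected to matter in the early universe. Stelle showed that the quadratic terms make the four-dimensional theory renormalizable, at the price of a massive spin-2 ghost \cite{Stelle}. The $R^2$ term brings no ghost and drives inflation \cite{Staro}. In higher dimensions it is naturally accompanied by the Lovelock invariants \cite{Love}. It is thus of interest to know whether the quantum cosmology of such actions conserves probability, and whether it predicts a classical universe.\\

Horowitz observed that curvature squared gravity turns the Wheeler-DeWitt equation into an equation of Schr\"odinger type \cite{Horowitz}. Sanyal, Debnath and Ruz obtained a hermitian effective Hamiltonian for the $R+R^2$ action in four dimensions \cite{SDR}. Debnath, Ruz and Sanyal extended this to arbitrary $D$ and computed a WKB wave function on the flat de Sitter solution \cite{DRS}. Ruz, Mandal, Debnath and Sanyal added the Gauss-Bonnet term, and inferred unitarity from hermiticity in the interaction picture \cite{RMDS}. The same programme has since been applied to further actions \cite{Later}.

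Two questions remain after these works. First, the effective Hamiltonian is unbounded, singular and time dependent, so hermiticity does not imply that a unitary evolution exists. In fact the operator of \cite{DRS} is not essentially self-adjoint. Second, the WKB wave function is evaluated on a classical trajectory chosen in advance, with no estimate of the error. It does not tell whether an exact solution is peaked there, nor what happens if the action has several vacua.\\

Here we answer both questions for the general quadratic action with Lovelock terms of any order, for every spatial curvature and every value of the factor ordering index. Theorem 1 constructs the unitary evolution. Theorem 2, the main result, gives the large volume behaviour of \emph{every} normalizable state when the effective potential is confining. It shows that the Hilbert space is a direct sum of one copy of $L^2(\R)$ for each stable de Sitter vacuum. This may be viewed as a quantum counterpart, in minisuperspace, of the cosmic no-hair theorem \cite{Wald}. We know of no earlier result of this kind for fourth order gravity.

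Several tools are borrowed. The equation we arrive at is of Caldirola-Kanai type \cite{CK}, and Lyapunov estimates for such equations are used in quantum optimization \cite{QHD}. The existence of limits is proved by the methods of Cook and of Deift and Simon \cite{RS3,DS}. The pattern of the answer, with one channel for each minimum and none for the maxima, is that found by Herbst and Skibsted and by Hassell, Melrose and Vasy in scattering by potentials homogeneous of degree zero \cite{HS,HMV}. Their theorems concern time-independent Hamiltonians on a different space, and are not used here.\\

Section 2 introduces the action and its boundary term. Section 3 contains the canonical formulation, the proof of unitarity, and the classical and semiclassical solutions. Section 4 collects the conclusions and their limitations.

\section{The action and its boundary term}

Let $D\ge3$ and write $q=D-1$. We consider
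\be\label{action}
A=\int\Big[\frac{R-2\Lambda}{16\pi G}+\beta R^2+\beta_2R_{\mu\nu}R^{\mu\nu}+\beta_3R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}+\sum_{3\le s<D/2}c_s\mathcal L_s\Big]\sqrt{-g}\,d^Dx+\Sigma ,
\ee
where $\mathcal L_s$ is the Lovelock density of order $s$ and $\Sigma$ is the boundary term. The metric is
\be\label{RW}
ds^2=-N(t)^2dt^2+a(t)^2d\Omega_k^2 ,
\ee
where $d\Omega_k^2$ is a $q$-dimensional space of constant curvature $k$. Its comoving volume is absorbed in $\hbar$. In \cite{DRS,RMDS} only three of the spatial directions are curved. That metric agrees with (\ref{RW}) for $k=0$ or $D=4$, but otherwise its spatial sections are not maximally symmetric.

Set $\tau=\ln a$, $H=\dot\tau/N$ and $\kappa=ke^{-2\tau}$. The Riemann tensor is determined by the two sectional curvatures
\be
X=H^2+\kappa,\qquad Y=H^2+\dot H/N ,
\ee
and the invariants in (\ref{action}) are
\be\begin{split}
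&R=q(q-1)X+2qY,\qquad R_{\mu\nu}R^{\mu\nu}=q^2Y^2+q[Y+(q-1)X]^2,\\
&R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=4qY^2+2q(q-1)X^2,\qquad
\mathcal L_s=\frac{q!}{(D-2s)!}\big[(D-2s)X^s+2sX^{s-1}Y\big].
\end{split}\ee
The Lagrangian is therefore a polynomial $F(X,Y)$ for which
\be\label{gamma}
\gamma=\tfrac12F_{YY}=4q^2\beta+q(q+1)\beta_2+4q\beta_3
\ee
is a constant. We assume $\gamma>0$. The case $\gamma<0$ reduces to this one on reversing the sign of the action, which only conjugates the wave function. Our arguments use no more than that $F$ comes from a curvature polynomial and has constant $F_{YY}>0$. One may therefore also add the densities of Moreno and Murcia \cite{MM}, which are linear in $Y$ and exist at every order, even in $D=4$.\\

The boundary term of the Einstein-Hilbert action is that of Gibbons, Hawking and York \cite{GHY}, and Myers found those of the Lovelock densities \cite{Myers}. For fourth order actions the extrinsic curvature becomes an independent coordinate, as in the formulations of Boulware \cite{Boul}, Horowitz \cite{Horowitz} and Deruelle et al.\ \cite{DSSY}. In \cite{SDR,DRS} total derivatives are removed before an auxiliary variable is introduced, and for $D>4$ a special power of $a$ is chosen as the coordinate. We keep the idea of removing total derivatives first, and proceed as follows.
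\begin{itemize}
\item Take $\tau$ and $H$ as coordinates, and hold them fixed at the boundary.
\item Cancel the whole term linear in $\dot H$ by integration by parts.
\item Use $\tau$ as time and a power of $H$ as the position variable.
\end{itemize}
The second step is achieved by
\be\label{bdy}
\Sigma=-\big[e^{q\tau}B\big]_{t_1}^{t_2},\qquad B(H,\kappa)=\int_0^HF_Y(u^2+\kappa,u^2)\,du .
\ee
For the Einstein-Hilbert part this is the Gibbons-Hawking-York term. Adding another function of $\tau$ and $H$ to $\Sigma$ would change only the phase of the wave function.

\section{Canonical formulation in arbitrary dimension}

Expanding in $\dot H$ gives, exactly,
\[
F=F(X,H^2)+F_Y(X,H^2)\frac{\dot H}{N}+\gamma\frac{\dot H^2}{N^2}.
\]
After multiplication by $Ne^{q\tau}$, the middle term equals $\frac{d}{dt}(e^{q\tau}B)-NHe^{q\tau}(q-2\kappa\partial_\kappa)B$. The total derivative cancels $\Sigma$, and so
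\be\label{red}
A=\int Ne^{q\tau}\Big[\gamma\frac{\dot H^2}{N^2}-V\Big]dt,\qquad
V=H(q-2\kappa\partial_\kappa)B-F(H^2+\kappa,H^2)=\sum_{s=0}^MV_s(\kappa)H^{2s}.
\ee
The $V_s$ are polynomials, and $2M$ is the degree of $V$ in $H$. We impose $\dot\tau=NH$ with a multiplier $p_\tau$ and put $p_H=2\gamma e^{q\tau}\dot H/N$. The action takes the canonical form
\be\label{can}
A=\int\big(p_\tau\dot\tau+p_H\dot H-N\mathcal H\big)dt,\qquad
\mathcal H=Hp_\tau+\frac{e^{-q\tau}}{4\gamma}p_H^2+e^{q\tau}V .
\ee
On the expanding branch $H>0$ the quantum version of $\mathcal H=0$ is
\be\label{WDW}
i\hbar\frac{\partial\Psi}{\partial\tau}=-\frac{\hbar^2e^{-q\tau}}{4\gamma H}\Big(\frac{\partial^2}{\partial H^2}+\frac nH\frac{\partial}{\partial H}\Big)\Psi+e^{q\tau}\frac VH\Psi ,
\ee
where $n\in\R$ is the factor ordering index. For every $n$ the right side is symmetric with respect to the measure $H^{n+1}dH$. The value $n=-1$ of \cite{DRS} corresponds to the measure $dH$.

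Now define
\be
y=\tfrac23\sqrt{2\gamma}\,H^{3/2},\qquad \psi=\Big(H^{n+1}\frac{dH}{dy}\Big)^{1/2}\Psi,\qquad \ep=\hbar e^{-q\tau}.
\ee
A $3/2$ power of this kind was used classically by Ruzmaikina and Ruzmaikin \cite{RR}. Equation (\ref{WDW}) becomes an equation on $L^2(0,\infty)$,
\be\label{S}
i\ep\,\partial_\tau\psi=E(\tau)\psi,\qquad E=\tfrac12\ep^2\cK+W(\tau,y),\qquad
\cK=-\partial_y^2+\frac{\nu^2-\frac14}{y^2},
\ee
with $W=V/H$ and $\nu=|n-1|/3$. The effective Planck constant $\ep$ decreases as the inverse volume. Throughout, $\hbar$ itself is fixed and need not be small.

\subsection{Unitary evolution}

For $n=-1$ the potential term of $2E/\ep^2$ is $\frac7{36}y^{-2}+O(y^{-2/3})$ near $y=0$. This lies below the threshold $\frac34y^{-2}$, so $y=0$ is a limit circle end point \cite[Theorem X.10]{RS2}. Hence $E$ is not essentially self-adjoint, and a boundary condition is needed. We choose the Friedrichs condition, for every $n$. Integration by parts gives, for $u\in C_c^\infty(0,\infty)$,
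\be\label{form}
\langle u,\cK u\rangle=\|u'-u/2y\|^2+\nu^2\|u/y\|^2 .
\ee
Let $\cQ$ be the completion of $C_c^\infty(0,\infty)$ in the norm whose square is $\langle u,(\cK+1+y^2+H^{2M-1})u\rangle$.

\begin{theorem}
Suppose that $M\le2$, or that $M\ge3$ and $V_M(ke^{-2\tau})>0$ for all $\tau$. For each datum in $\cQ$, given at any time, equation (\ref{S}) has a unique distributional solution in $C(\R;\cQ)$. These solutions define a unitary propagator on $L^2(0,\infty)$.
\end{theorem}

For the proof we use Kisy\'nski's theorem \cite[Theorem 8.1]{Kis}; see also \cite{BLP}. It concerns a family of self-adjoint operators on a compact time interval, uniformly bounded below, with a common form domain on which the matrix elements are $C^2$ in time. Such a family has a unique unitary propagator, and data in the form domain give solutions continuous in that domain. Data in the operator domain give solutions that stay in the operator domain and are $C^1$ in the Hilbert space.

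The singular term of $W$ is harmless. With $w=\min(y^{1/3},1)$ we have
\[
\frac43\int_0^1y^{-2/3}|u|^2dy\le\int\Big(w'+\frac wy\Big)|u|^2dy=-2\,\mathrm{Re}\langle wu,u'-u/2y\rangle\le2\|u\|\,\langle u,\cK u\rangle^{1/2}.
\]
Thus $1/H\propto y^{-2/3}$ is form bounded relative to $\cK$ with bound zero, whatever the sign of its coefficient.

At large $y$ the potential may be unbounded below if $M\le2$. We remove this difficulty by a lens transformation \cite{Nied},
\[
\psi(\tau,y)=e^{-b\tau/2}e^{iby^2/2\ep}\,\hat\psi(\tau,e^{-b\tau}y),
\]
which preserves the $L^2$ norm and the space $C(\R;\cQ)$. The function $\hat\psi$ obeys (\ref{S}) with
\[
\hat E=\tfrac12e^{-2b\tau}\ep^2\cK+W(\tau,e^{b\tau}y)+\tfrac12(b^2+qb)e^{2b\tau}y^2 .
\]
Since $H^3\propto y^2$, for $M\le2$ we can choose $b$ so large that the total coefficient of $y^2$ is positive on a given compact interval of $\tau$. For $M\ge3$ we take $b=0$. In both cases the highest power has a positive coefficient and dominates the lower positive powers. So $\hat E$ is uniformly bounded below, has form domain $\cQ$, and depends smoothly on $\tau$. Kisy\'nski's theorem gives the propagator on that interval.

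Finally, any solution in $C(\R;\cQ)$ is $C^1$ in the dual of $\cQ$, and therefore conserves the $L^2$ norm. This gives uniqueness, and the propagators on different intervals agree. Theorem 1 is proved.\\

The sign condition has a definite meaning. If $M\ge3$ and $V_M<0$, then $W$ falls like $-y^{(4M-2)/3}$, which is faster than $-y^2$. Then $y=\infty$ is a limit circle end point \cite[Theorem X.9]{RS2}, and the action does not determine the evolution without a further condition at infinite curvature. The Gauss-Bonnet term is exactly the borderline case. For the action (\ref{action}) with $M\ge3$, $V_M$ is a positive constant times $c_M$, as follows from (\ref{Winf}) below. The condition then says that the highest Lovelock coupling is positive.

\subsection{Classical and semiclassical solutions}

\subsubsection{Classical solution}

In the gauge $t=\tau$ we have $N=1/H$, and (\ref{red}) reads $A=\int e^{q\tau}(\frac12y'^2-W)d\tau$. Here a prime on a trajectory denotes $d/d\tau$. The field equation is that of a damped particle,
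\be\label{damp}
y''+qy'+\partial_yW=0 .
\ee
Varying $y$ amounts to varying $N$. Hence (\ref{damp}) is the same as the $N$ variation equation of $\int Na^qF\,dt$, namely
\be\label{tt}
F-2H^2F_X+\big[(q-1)H^2-Y\big]F_Y+\frac HN\dot F_Y=0 .
\ee
At a point of constant curvature, $X=Y=\lambda$, Lorentz invariance makes the first variation of any curvature scalar proportional to $\delta R$. With $F_0(\lambda)=F(\lambda,\lambda)$ this gives $F_X=(q-1)F_0'/D$ and $F_Y=2F_0'/D$. Equation (\ref{tt}) then reduces to the known vacuum condition \cite{BCMV}
\be\label{Pi}
\Pi(\lambda)\equiv F_0(\lambda)-\frac2D\lambda F_0'(\lambda)=0 .
\ee
Each positive root $\lambda_j$ gives the exact solution $H^2=\lambda_j-ke^{-2\tau}$. For $N=1$ the scale factor is proportional to $\cosh\sqrt{\lambda_j}t$, $\exp\sqrt{\lambda_j}t$ or $\sinh\sqrt{\lambda_j}t$, according as $k=1,0,-1$. All three solutions therefore exist in every dimension. We denote the corresponding trajectory by $y_j(\tau)$ and its limit by $y_j^\infty$. Both $y_j-y_j^\infty$ and $y_j'$ are $O(e^{-2\tau})$.

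As $\tau\to\infty$ the potential tends to $W_\infty=V(H,0)/H$. Since $\partial_HB(H,0)=2F_0'(H^2)/D$, equation (\ref{red}) yields
\be\label{Winf}
\frac{dW_\infty}{dH}=\frac{\Pi(H^2)}{H^2},\qquad
m_j^2\equiv\partial_y^2W_\infty(y_j^\infty)=\frac{\Pi'(\lambda_j)}{\gamma\lambda_j}.
\ee
The extrema of $W_\infty$ are thus exactly the de Sitter vacua. We call a vacuum \emph{stable} if $m_j^2>0$. From now on we add to the hypothesis of Theorem 1 the conditions
\be\label{C}
M\ge1,\qquad V_M(0)>0,\qquad V_0(0)=\frac{\Lambda}{8\pi G}>0,\qquad\text{all positive roots of $\Pi$ are simple.}
\ee
Then $W_\infty\to+\infty$ at both ends of the half line, and minima alternate with maxima. There may be several minima. For example, with a cubic Lovelock term in $D\ge7$ one can arrange $\Pi\propto(\lambda-\lambda_1)(\lambda-\lambda_2)(\lambda-\lambda_3)$, with any three distinct positive roots.

\subsubsection{Semiclassical solution}

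For each vacuum put $\xi=y-y_j(\tau)$, and introduce the classical phase
\be\label{Phi}
\Phi_j=\int^\tau e^{q\sigma}\big[\tfrac12y_j'(\sigma)^2-W(\sigma,y_j(\sigma))\big]d\sigma+e^{q\tau}y_j'(\tau)\,\xi .
\ee
For a stable vacuum let
\be
\Delta_j=\frac q2-\mathrm{Re}\sqrt{\frac{q^2}4-m_j^2}>0,\qquad
h_j=\frac12\Big[-\hbar^2\partial_\zeta^2+\Big(m_j^2-\frac{q^2}4\Big)\zeta^2\Big].
\ee
The semiclassical wave packet with profile $f\in L^2(\R)$ is
\be\label{WKB}
\cW_j(\tau)f=e^{i\Phi_j/\hbar}\times
\begin{cases}
a^{q/4}\,e^{-iqa^q\xi^2/4\hbar}\,\big(e^{-i\tau h_j/\hbar}f\big)(a^{q/2}\xi), & m_j^2\ge q^2/4,\\[4pt]
a^{\Delta_j/2}\,e^{ia^qS_j(\tau,\xi)/\hbar}\,f(a^{\Delta_j}\xi), & 0<m_j^2<q^2/4 .
\end{cases}
\ee
The real function $S_j$ is constructed in (\ref{HJ}) below. It is independent of $f$ and $\hbar$, and $\Phi_j+a^qS_j$ solves the Hamilton-Jacobi equation near $\xi=0$. We extend $\psi$ by zero to $y<0$ and fix an initial time $\tau_0$.

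\begin{theorem}
Assume (\ref{C}) and the hypothesis of Theorem 1, and let $k\in\{0,\pm1\}$ and $n\in\R$ be arbitrary. For every $\psi(\tau_0)\in L^2(0,\infty)$ there are unique profiles $f_j\in L^2(\R)$, one for each stable vacuum, such that
\be\label{main}
\lim_{\tau\to\infty}\Big\|\psi(\tau)-\sum_{j\ \mathrm{stable}}\cW_j(\tau)f_j\Big\|=0 .
\ee
The map $\psi(\tau_0)\mapsto(f_j)$ is unitary from $L^2(0,\infty)$ onto $\bigoplus_{j\ \mathrm{stable}}L^2(\R)$.
\end{theorem}

In particular, for a normalized state the probability distribution of the Hubble rate converges weakly to
\be
\sum_{j\ \mathrm{stable}}\|f_j\|^2\,\delta\big(H-\sqrt{\lambda_j}\big).
\ee
Every set of weights occurs, and the unstable vacua have probability zero in every state. Equation (\ref{WKB}) also gives the shape of each peak. For $m_j^2>q^2/4$ the peak has width of order $a^{-q/2}$, and its shape is asymptotically periodic in $\ln a$. For $m_j^2<q^2/4$ it has width of order $a^{-\Delta_j}$, and its shape freezes to $|f_j|^2$.

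The proof occupies the next three subsections. We first show that a state concentrates near the extrema. We then solve a model problem near each extremum, and finally join the pieces. We write $P=-i\ep\partial_y$, and $C,c$ denote positive constants independent of time. By Theorem 1 we may take $\tau_0$ as large as we please.

\subsubsection{Concentration near the vacua}

By (\ref{C}), for large $\tau_0$ and a suitable constant $C_0$ we have, for $\tau\ge\tau_0$,
\be\label{coer}
W+C_0\ge c\,(H^{-1}+H^{2M-1}),\qquad|\partial_\tau W|\le Ce^{-2\tau}(W+C_0).
\ee
Kisy\'nski's theorem now applies directly to $E(\tau)/\ep$. By uniqueness it gives the propagator of Theorem 1. Take a normalized $\psi(\tau_0)\in C_c^\infty(0,\infty)$. Then $\psi(\tau)$ stays in the domain of $E(\tau)$, and hence in $H^2_{\rm loc}$, which justifies the differentiations below.

With $T=\frac12\ep^2\cK\ge0$, the expectation values obey
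\[
\frac{d}{d\tau}\langle T+W\rangle=-2q\langle T\rangle+\langle\partial_\tau W\rangle .
\]
Gronwall's inequality and (\ref{coer}) give
\be\label{en}
\sup_\tau\,\langle T+H^{-1}+H^{2M-1}\rangle<\infty,\qquad\int^\infty\langle T\rangle\,d\tau<\infty .
\ee
By (\ref{form}), $\|P\psi\|^2_{L^2(\Omega)}\le C_\Omega(\langle T\rangle+\ep^2)$ on each compact $\Omega\subset(0,\infty)$. This quantity is therefore bounded and integrable in $\tau$.

Next let $\theta\in C_c^\infty(0,\infty)$ be real, let $\Theta$ be a primitive of $\theta$, and put $I=\mathrm{Re}\langle\theta\psi,P\psi\rangle$. The Heisenberg equations give
\be\label{vir}
\frac{d\langle\Theta\rangle}{d\tau}=I,\qquad
\frac{dI}{d\tau}+qI=\langle P\psi,(\partial_y\theta)P\psi\rangle-\langle\theta\,\partial_yW\rangle+O(\ep^2).
\ee
The last term contains $-\frac14\ep^2\langle\partial_y^3\theta\rangle$ and the contribution of the $y^{-2}$ term of $\cK$. The left side of the second equation is the derivative of the bounded function $I+q\langle\Theta\rangle$, and the first term on the right is integrable. Choose $\theta=\chi^2\partial_yW_\infty$ with any real $\chi\in C_c^\infty(0,\infty)$. Since $\partial_yW=\partial_yW_\infty+O(e^{-2\tau})$ on the support of $\chi$, we find that $\|\chi(\partial_yW_\infty)\psi\|^2$ is integrable. Hence
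\be\label{smooth}
\int^\infty\|\psi(\tau)\|^2_{L^2(\Omega)}\,d\tau<\infty\qquad\text{for every compact $\Omega\subset(0,\infty)$ containing no $y_j^\infty$.}
\ee

If $\theta$ is supported in such an $\Omega$, then $|I|\le C\|\psi\|_{L^2(\Omega)}\|P\psi\|_{L^2(\Omega)}$ is integrable. Consequently
\be\label{lim}
\lim_{\tau\to\infty}\langle\Theta\rangle\ \text{ exists.}
\ee
If $\Theta$ itself is supported in $\Omega$, the limit is zero by (\ref{smooth}). By (\ref{en}) the probability near $y=0$ and near $y=\infty$ is small, uniformly in $\tau$. Thus the probability outside any neighbourhood of the points $y_j^\infty$ tends to zero.

\subsubsection{Evolution near a single vacuum}

Fix one vacuum, stable or not, and drop the index on $m_j$, $\Delta_j$ and $S_j$. Taylor expansion about the exact solution gives
\[
W(\tau,y_j+\xi)=W(\tau,y_j)+\xi\,\partial_yW(\tau,y_j)+\tfrac12m^2\xi^2+\rho(\tau,\xi).
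\]
Here $\rho=\rho_\xi=0$ at $\xi=0$. For small $\xi$ we have $|\rho_{\xi\xi}|\le C(|\xi|+e^{-2\tau})$ and $|\rho_\tau|\le Ce^{-2\tau}$, and the higher $\xi$ derivatives are bounded. Let $\chi_0$ be smooth, with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define on the whole line
\be
U(\tau,\xi)=U_0(\xi)+\chi_0(\xi/\delta)\,\rho(\tau,\xi).
\ee
At a minimum we take $U_0=\frac12m^2\xi^2$. At a maximum we take a smooth even $U_0$ that equals $\frac12m^2\xi^2$ for $|\xi|\le1$, is non-increasing in $|\xi|$, is constant for large $|\xi|$, and has $\partial_\xi^2U_0\le q^2/8$.

In both cases $U$ is bounded below and $|U_\tau|\le Ce^{-2\tau}$. Moreover, for $\tau\ge\tau_1$,
\be\label{eta}
|\partial_\xi^2(U-U_0)|\le C(|\xi|+e^{-2\tau})\,\mathbf 1_{|\xi|\le2\delta}\le\eta ,
\ee
with $C$ independent of $\delta$. So $\eta$ is as small as we wish, if $\delta<\frac12$ is small and $\tau_1$ is large.

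The model equation is
\be\label{model}
i\ep\,\partial_\tau\varphi=\big(\tfrac12P^2+U\big)\varphi,\qquad\varphi\in L^2(\R,d\xi).
\ee
A real smooth potential whose spatial derivatives of order two and higher are bounded, locally uniformly in time, generates a unitary propagator that preserves the Schwartz space \cite{Fuji}. After a change of time variable this applies to (\ref{model}). We write $\cU_j(\tau)$ for the propagator from $\tau_1$, and use Schwartz data in the estimates.

Let $(\Gamma_j\varphi)(y)=e^{i\Phi_j/\hbar}\varphi(y-y_j)$. Substitution, using (\ref{damp}), shows that $\Gamma_j\varphi$ solves a Schr\"odinger equation with kinetic term $\frac12P^2$ and a potential equal to $W$ for $|\xi|\le\delta$.

We need two estimates. The identity $\frac d{d\tau}\langle\frac12P^2+U\rangle=-q\|P\varphi\|^2+\langle U_\tau\rangle$ gives
\be\label{men}
\int_\sigma^\infty\|P\varphi\|^2d\tau\le C\big(\|\varphi\|^2+\|P\varphi(\sigma)\|^2+\|\xi\varphi(\sigma)\|^2\big),
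\ee
uniformly in $\sigma\ge\tau_1$. At a minimum, the vectors $Z_1=\cU_j^{-1}\xi\varphi$ and $Z_2=\cU_j^{-1}P\varphi$ satisfy
\[
Z_1'=Z_2,\qquad Z_2'=-m^2Z_1-qZ_2-\cU_j^{-1}(U_\xi-m^2\xi)\varphi .
\]
The last term has norm at most $\eta\|Z_1\|$. The eigenvalues of the linear part have real part at most $-\Delta$. Put $\alpha=\min(\Delta/2,1/10)$. For small $\eta$, Gronwall's inequality gives
\be\label{mom}
\|\xi\varphi\|+\|P\varphi\|\le C_\varphi\,e^{-(\Delta-\alpha)\tau}.
\ee
The same bound holds when $U$ is replaced by $\frac12m^2\xi^2$.

Call two families of unitary operators $\cU(\tau)$ and $\widetilde\cU(\tau)$ \emph{equivalent} if both $\cU^{-1}\widetilde\cU$ and $\widetilde\cU^{-1}\cU$ converge strongly as $\tau\to\infty$. The two limits are then unitary and inverse to each other, and the relation is transitive. We show that $\Gamma_j\cU_j$ is equivalent to $\cW_j$ at a minimum, and that all states leave a maximum.\\

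\noindent\emph{The case $m^2\ge q^2/4$.} Here $\Delta=q/2\ge1$ and $\alpha=1/10$. Substitution shows that the upper expression in (\ref{WKB}), without the factor $e^{i\Phi_j/\hbar}$, is the general solution of (\ref{model}) with $U$ replaced by $\frac12m^2\xi^2$. Let $\varphi$ solve either of these two equations, and put $\ell=e^{-(q/2-2\alpha)\tau}$. By (\ref{mom}),
\[
\|(1-\chi_0(\xi/\ell))\varphi\|\le\ell^{-1}\|\xi\varphi\|\to0 .
\]
The function $\chi_0(\xi/\ell)\varphi$ solves the other equation, divided by $\ep$, up to a source of norm at most
\[
C\Big[\frac{\|\xi\varphi\|+\|P\varphi\|}{\ell}+\frac{\ep}{\ell^2}+\frac{\ell^3+e^{-2\tau}\ell^2}{\ep}\Big]
\le C\big[e^{-\alpha\tau}+e^{-4\alpha\tau}+e^{-(q/2-6\alpha)\tau}+e^{-(2-4\alpha)\tau}\big].
\]
The first two terms come from differentiating the cutoff, and the last from $\rho$. The bound is integrable. Duhamel's formula gives both limits on Schwartz data, and hence on all data. This proves the equivalence.\\

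\noindent\emph{The case $m^2<q^2/4$, including the maxima.} For small $\eta$ there is $\Delta_+\in(0,q/2)$ with $U_{\xi\xi}\le\Delta_+(q-\Delta_+)$ everywhere. At a minimum we may take $\Delta_+\ge\Delta$. Consider the classical trajectories $\xi(\tau,u)$, $u\in\R$, defined by
\[
\xi''+q\xi'+U_\xi=0,\qquad\xi(\tau_1)=u,\qquad\xi'(\tau_1)=r_1u ,
\]
where $r_1=-\Delta$ at a minimum and $r_1=0$ at a maximum. Let $J=\partial_u\xi$ and $r=J'/J$. Then
\be\label{ric}
r'=-r^2-qr-U_{\xi\xi}.
\ee
The right side is non-negative at $r=-\Delta_+$ and negative for large positive $r$. So $-\Delta_+\le r\le C$ for all times. No caustic forms, and $u\mapsto\xi(\tau,u)$ is a diffeomorphism of $\R$ that fixes $0$.

The trajectories define a velocity field $v(\tau,\xi)$ with $v_\xi=r$ and $v(\tau,0)=0$. Integrating their equation of motion in $\xi$ gives
\be\label{HJ}
S(\tau,\xi)=\int_0^\xi v(\tau,\bar\xi)\,d\bar\xi,\qquad S_\tau+qS+\tfrac12S_\xi^2+U=0 .
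\ee
Along a trajectory, $(v_{\xi\xi})'=-(q+3r)v_{\xi\xi}-U_{\xi\xi\xi}$. Since $-(q+3r)\le3\Delta_+-q<\Delta_+$, it follows that $|v_{\xi\xi}|\le Ce^{\Delta_+\tau}$. Further differentiation shows that all higher $\xi$ derivatives of $v$ are bounded on bounded time intervals.

With $\varphi=e^{iS/\ep}g$, the model equation becomes
\be\label{tr}
g_\tau+vg_\xi+\tfrac12v_\xi g=\tfrac{i}2\ep\,g_{\xi\xi}.
\ee
The WKB approximation drops the right side. The resulting transport equation has the unitary propagator $\cT(\tau)$ given by $(\cT g_0)(\xi(\tau,u))=J^{-1/2}g_0(u)$. Both equations preserve the Schwartz space. Differentiating either of them in $\xi$ and pairing with $g_\xi$ gives
\be\label{gx}
\frac{d}{d\tau}\|g_\xi\|\le\Delta_+\|g_\xi\|+\tfrac12\sup_\xi|v_{\xi\xi}|\,\|g\|,\qquad\text{so that}\qquad
\|g_\xi\|\le C(1+\tau)e^{\Delta_+\tau}.
\ee
Let $g$ solve one of the two equations, and let $g^\sigma$ be the solution of the other with $g^\sigma(\sigma)=g(\sigma)$. The differential inequality in (\ref{gx}) is the same for both equations. Hence $g^\sigma$ obeys the same bound for $\tau\ge\sigma$, with $C$ independent of $\sigma$. Also $|\frac d{d\tau}\langle g^\sigma,g\rangle|\le\frac12\ep\|g^\sigma_\xi\|\,\|g_\xi\|$. Therefore
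\be
\sup_{\tau\ge\sigma}\|g(\tau)-g^\sigma(\tau)\|^2\le C\int_\sigma^\infty(1+\tau)^2e^{-(q-2\Delta_+)\tau}d\tau\longrightarrow0\qquad(\sigma\to\infty).
\ee
This is the Cauchy criterion for both limits. Thus $\cU_j$ is equivalent to $e^{iS/\ep}\cT$.\\

At a minimum, $U_{\xi\xi}\ge m^2-\eta>0$, and (\ref{ric}) gives $r\le-c$. So $|\xi|'\le-c|\xi|$ on every trajectory. By (\ref{eta}), $\int|U_{\xi\xi}-m^2|d\tau$ along a trajectory is bounded uniformly in $u$. Now
\[
(r+\Delta)'=-(r+q-\Delta)(r+\Delta)-(U_{\xi\xi}-m^2),\qquad r+q-\Delta\ge q-\Delta-\Delta_+>0 ,
\]
so $\int|r+\Delta|d\tau$ is uniformly bounded as well. Hence $a^\Delta J$ converges for each $u$, and stays between two positive constants. The maps $\zeta_\tau(u)=a^\Delta\xi(\tau,u)$ therefore converge to a bi-Lipschitz map $\zeta$ of $\R$ onto itself. It follows that
\[
\cT^{-1}\big[a^{\Delta/2}f(a^\Delta\,\cdot\,)\big]=(\partial_u\zeta_\tau)^{1/2}f\circ\zeta_\tau\longrightarrow(\partial_u\zeta)^{1/2}f\circ\zeta\quad\text{in }L^2 .
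\]
This holds by dominated convergence for continuous $f$ of compact support, and then for all $f$ by density. The limit map is unitary, so the inverses converge too. This proves the equivalence with the lower expression in (\ref{WKB}).\\

At a maximum, small $\eta$ ensures that $\xi U_\xi\le0$ everywhere and $\xi U_\xi\le-c\xi^2$ for $|\xi|\le\delta$. The trajectories start at rest and obey $(e^{q\tau}\xi')'=-e^{q\tau}U_\xi$. So each trajectory with $u\ne0$ moves monotonically outward, and leaves $|\xi|\le\delta$ in a finite time. Dominated convergence in $u$ shows that the norm of $\cT g_0$ on this interval tends to zero. By equivalence,
\be\label{max}
\lim_{\tau\to\infty}\|\cU_j(\tau)\varphi_0\|_{L^2(|\xi|\le\delta)}=0\qquad\text{for every }\varphi_0\in L^2(\R).
\ee

\subsubsection{Completeness of the semiclassical solutions}

Choose real cutoffs $\chi_j(y)$ with values in $[0,1]$ and disjoint supports, equal to $1$ near $y_j^\infty$ and supported in $|y-y_j^\infty|<\delta/2$. For large $\tau$ the support of $\chi_j$ lies in $|\xi|\le\delta$. Let $\psi(\tau_0)\in C_c^\infty(0,\infty)$ be normalized, let $\varphi$ be a model solution with $\|\varphi\|\le1$, and put $\tilde\varphi=\Gamma_j\varphi$. The two potentials agree on the support of $\chi_j$, apart from the term of order $\ep^2$ in $\frac12\ep^2\cK$. Hence
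\be\label{glue}
\frac{d}{d\tau}\langle\tilde\varphi,\chi_j\psi\rangle=\langle P\tilde\varphi,(\partial_y\chi_j)\psi\rangle+O(\ep),\qquad
\|P\tilde\varphi\|\le\|P\varphi\|+|y_j'| .
\ee

Take the model solution with $\tilde\varphi(\sigma)=\chi_j\psi(\sigma)$. This datum is a compactly supported $H^1$ function, so the integrated estimates extend to it by approximation. By (\ref{en}) the right side of (\ref{men}) is bounded uniformly in $\sigma$. Integrating (\ref{glue}) and using the Schwarz inequality gives, for $\tau\ge\sigma$,
\[
\|\chi_j\psi(\tau)-\tilde\varphi(\tau)\|^2\le\Big|\|\chi_j\psi(\tau)\|^2-\|\chi_j\psi(\sigma)\|^2\Big|
+C\Big(\int_\sigma^\infty\|(\partial_y\chi_j)\psi\|^2\Big)^{1/2}+C\ep(\sigma).
\]
As $\sigma\to\infty$ the right side tends to zero uniformly in $\tau$, by (\ref{lim}) and (\ref{smooth}). Therefore the limit
\be
\varphi_j=\lim_{\tau\to\infty}\cU_j(\tau)^{-1}\Gamma_j(\tau)^{-1}\chi_j\psi(\tau)
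\ee
exists. At a maximum, $\cU_j\varphi_j$ approaches a function supported in $|\xi|\le\delta$, so (\ref{max}) forces $\varphi_j=0$. We have also shown that $\psi-\sum_j\chi_j\psi\to0$. It follows that
\be\label{iso}
\Big\|\psi(\tau)-\sum_{j\ \mathrm{stable}}\Gamma_j\cU_j\varphi_j\Big\|\to0,\qquad\sum_{j\ \mathrm{stable}}\|\varphi_j\|^2=\|\psi\|^2 .
\ee
All the maps involved are uniformly bounded. Hence the limits $\varphi_j$ exist, and (\ref{iso}) holds, for every $\psi(\tau_0)\in L^2(0,\infty)$.

It remains to show that this isometry is onto. Let $\varphi$ be a Schwartz model solution at a minimum $j$. By (\ref{mom}), $(1-\chi_j)\tilde\varphi\to0$. The function $\chi_j\tilde\varphi$ solves (\ref{S}), divided by $\ep$, up to a source of norm at most $C(\|P\varphi\|+|y_j'|+\ep)$. This is integrable by (\ref{mom}). Duhamel's formula gives an exact solution $\psi$ with $\psi-\tilde\varphi\to0$. Its image has the datum of $\varphi$ in the $j$th place and zero in the others. The range of the isometry is thus dense, and it is closed.

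Finally, $\Gamma_j\cU_j$ is equivalent to $\cW_j$, so $f_j=\lim\cW_j^{-1}\Gamma_j\cU_j\varphi_j$ depends unitarily on $\varphi_j$. Equation (\ref{iso}) becomes (\ref{main}). The profiles are unique because packets on different vacua become orthogonal. Theorem 2 is proved.

\subsubsection{The scalar curvature squared action}

Let $\beta_2=\beta_3=c_s=0$, which is the action of \cite{DRS}. Then $\gamma=4q^2\beta$, and
\be\begin{split}
V&=\frac{2\Lambda+q(q-1)(H^2-\kappa)}{16\pi G}+\beta q^2\Big[\frac{D(D-4)}3H^4+2(D-2)(D-6)\kappa H^2-(D-2)^2\kappa^2\Big],\\
\Pi&=\frac{q(q-1)\lambda-2\Lambda}{16\pi G}+\beta q^2D(D-4)\lambda^2 .
\end{split}\ee
For $k=0$ and $n=-1$, equation (\ref{WDW}) is unitarily equivalent to the equation of \cite{DRS}. In their variables $z=a^{D/2}$ and $x=DzH/2$, their wave function is
\be\label{dict}
(Dz/2)^{-1/2}\exp\Big(\frac{i\gamma DH^3a^q}{3\hbar}\Big)\,\Psi(\tau,H).
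\ee
Indeed, the rescaling of $x$ adds $-\frac D4(Hp_H+p_HH)$ to their Hamiltonian. The phase in (\ref{dict}) removes this term, and produces the $H^4$ term of $V$.

Since $M\le2$, Theorem 1 applies for either sign of $\Lambda$. If $G,\beta,\Lambda>0$ and $D\ge4$, then (\ref{C}) holds and $\Pi$ has exactly one positive root $\lambda$, with
\be
m^2=\frac{D-2}{64\pi G\beta(D-1)\lambda}+\frac{D(D-4)}2>0 .
\ee
By Theorem 2, every normalizable state peaks on this de Sitter solution with probability one, for each $k=0,\pm1$. The upper form in (\ref{WKB}) applies for all couplings when $D\ge7$. In four dimensions it applies when $72\pi G\beta\Lambda\le1$, and the lower form applies otherwise.

For $k=0$, at the centre of the packet, $\Phi=-a^qW_\infty/q$ up to a constant. Adding the phase in (\ref{dict}) and using $\Pi(\lambda)=0$ gives
\be
\Big[-\frac{(D-2)\sqrt\lambda}{8\pi G}+4\beta D(D-1)\lambda^{3/2}\Big]a^{D-1}.
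\ee
This is the WKB phase found in \cite{DRS}. It is now seen to be the central phase of the packet that every exact solution approaches.

\section{Concluding remarks}

Once the term linear in $\dot H$ is absorbed in the boundary term, quadratic gravity with any number of Lovelock terms reduces, in the Robertson-Walker minisuperspace, to a damped particle on a half line. Its quantum evolution is unitary for all quadratic couplings with $\gamma\ne0$. Beyond the Gauss-Bonnet order, the sign of the highest coupling decides whether a further condition at infinite curvature is needed. Under the conditions (\ref{C}), the semiclassical packets on the stable de Sitter vacua describe the large volume behaviour of all states. The probability of each vacuum is then a well defined property of the initial state. These statements hold for all three spatial curvatures and for every factor ordering index.\\

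The scope of the result should be kept in mind. As in \cite{DRS}, the scale factor is the clock, and we have worked on the expanding branch. The Friedrichs condition at $H=0$ is a choice. It reflects the wave function, so recollapse is not described. The weights $\|f_j\|^2$ of a given initial state may depend on the ordering index and on this choice. Theorem 2 does not cover $\Lambda\le0$, degenerate vacua, or potentials that fall at large curvature. Finally, stability here refers to homogeneous and isotropic perturbations only, and unitarity in minisuperspace says nothing about the spin-2 ghost of the full theory.

\end{document}
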